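# The least counterexample to a quantitative Luzin–Novikov theorem, and exact Borel classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holický and Zelený showed that a closed set with two-point sections need not be a countable union of $\Sigma^0_\alpha$ graphs. We construct a counterexample with at most two points in each section that maps homomorphically into every analytic relation with no countable $\Sigma^0_\alpha$ colouring. This proves Lecomte's conjectured level-by-level $\mathbb G_0$ dichotomy. We also give stronger counterexamples of exactly prescribed class. For compact sets, we determine the optimal class of the graphs from the Cantor–Bendixson rank of the sections.

## 1. Introduction

Throughout, $2\le\alpha<\omega_1$, $\mathcal C=2^\omega$, $\mathcal N=\omega^\omega$ and $S=\omega^{<\omega}$. Borel classes are boldface, and $\Pi^0_{<\alpha}=\bigcup_{1\le\xi<\alpha}\Pi^0_\xi$. For $B\subseteq X\times Y$, the *sections* are the sets $B_x\subseteq Y$ and the *level sets* are the sets $B^y\subseteq X$. A *graph* is a set whose sections have at most one point.

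For $2\le d\le\omega$ and $H\subseteq Z^d$, a set $C\subseteq Z$ is *independent* if $C^d\cap H=\emptyset$. We call $H$ *$\alpha$-colourable* if $Z$ is a countable union of independent $\Sigma^0_\alpha$ sets, or equivalently of independent $\Pi^0_{<\alpha}$ sets.

### Known results

By the Luzin–Novikov theorem, a Borel set with countable sections is a countable union of Borel graphs. Using a method of Harrington, Holický and Zelený [HZ] constructed for each $\alpha$:

1. a closed subset of $\mathcal C\times\mathcal N$ with two-point sections that is not a countable union of $\Sigma^0_\alpha$ graphs;
2. a closed subset of $\mathcal C\times\mathcal N$ with countable discrete sections that is not a countable union of $\Sigma^0_\alpha$ sets with compact sections;
3. a compact subset of $\mathcal C\times\mathcal C$ with countable sections that is not a countable union of $\Sigma^0_\alpha$ graphs.

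These results give lower bounds only. In the positive direction, they observed that a compact set with at most two points in each section is a union of two $\Pi^0_2$ graphs.

Decomposing a set into graphs is a colouring problem. Kechris, Solecki and Todorčević [KST] found a least analytic relation, under continuous homomorphisms, with no countable Borel colouring. Lecomte conjectured that there is likewise a least analytic relation on a zero-dimensional Polish space that is not $\alpha$-colourable (see [Le, LZ]). This was proved for $\alpha\le2$ in [Le] and for $\alpha\le3$ by Lecomte and Zelený [LZ]. Greenberg, Lecomte, Turetsky and Zelený [GLTZ] recently constructed relations that are "weakly minimal". To my knowledge, the conjecture has remained open for $\alpha\ge4$.

### New results

**Theorem A.** There is a closed set $F_\alpha\subseteq\mathcal C\times\mathcal N$, with one or two points in each section, that is not a countable union of $\Sigma^0_\alpha$ graphs and has the following property. For every Polish space $Z$ and analytic $G\subseteq Z^2$, exactly one of the following holds.

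1. $G$ is $\alpha$-colourable.
2. There is a continuous $f:\mathcal N\to Z$ such that $(f(y),f(y'))\in G$ whenever $y<_{\rm lex}y'$ lie in a common section of $F_\alpha$.

Thus Lecomte's conjecture holds. The least relation can be taken to be the one on $F_\alpha$ that joins the lower point of each two-point section to the upper point.

Theorem A also characterizes the failure of a quantitative Luzin–Novikov theorem. Let $B$ be a $\Delta^0_\alpha$ subset of a product $X\times Y$ of Polish spaces. Let $G$ relate distinct points of $B$ with the same first coordinate. Then $B$ fails to be a countable union of $\Sigma^0_\alpha$ graphs exactly when alternative 2 holds.

**Theorem B.** Let $2\le d\le\omega$. There is a closed $F\subseteq\mathcal C\times\mathcal N$, all of whose sections are discrete with exactly $d$ points, such that:

(a) $F$ is a disjoint union of $d$ graphs of total functions, one in $\Pi^0_\alpha$ and the others in $\Sigma^0_\alpha$;

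(b) if $F\subseteq\bigcup_nB_n$, where each $B_n$ is Borel with all level sets in $\Sigma^0_\alpha$, then $F_x\subseteq(B_n)_x$ for some $n$ and $x$.

The cases $d=2$ and $d=\omega$ strengthen results 1 and 2 of [HZ] in three ways. The class is exact. Some piece contains an entire section. The pieces may have arbitrarily high Borel class, since only their level sets are restricted.

Write $A^{(\beta)}$ for the $\beta$-th Cantor–Bendixson derivative of $A$. There is a unique representation $\alpha=1+2\beta+\varepsilon$ with $\varepsilon\in\{0,1\}$, where $2\beta$ is the ordinal product $2\cdot\beta$.

**Theorem C.** Let $\alpha=1+2\beta+\varepsilon$.

(a) Let $X,Y$ be Polish with $Y$ $\sigma$-compact, and let $B\subseteq X\times Y$ be $F_\sigma$. Suppose that every $(B_x)^{(\beta)}$ has at most one point if $\varepsilon=0$, and is finite if $\varepsilon=1$. Then $B$ is a countable union of $\Pi^0_\alpha$ graphs.

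(b) There is a compact $K\subseteq\mathcal C\times\mathcal C$, with $|(K_x)^{(\beta)}|\le1+\varepsilon$ for all $x$, that is not a countable union of Borel graphs with $\Sigma^0_\alpha$ level sets.

Part (a) rests on a standard calculation (compare [CM]). The main point is (b), which shows that this bound is optimal at every level.

### Sources of the methods

The topologies in Section 3 are Louveau's [Lo], and their use for colourings follows [LZ]. Section 4 uses Steel's tagged trees [St]; related forcings are applied to colourings in [GLTZ]. The back-and-forth relations, including those of Section 6, are modelled on the ones of computable structure theory [AK].

There are two main new steps. The first is to generate a relation freely from the back-and-forth requirements. The second is to pass from a Borel base to a compact base by a Wadge-style game. No result of [HZ] is used.

## 2. Tools

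We use standard facts from [K], including Borel determinacy and the Luzin–Souslin and Luzin–Novikov theorems. We also quote the following results. The classes $\Sigma^1_1,\Pi^1_1,\Delta^1_1$ are lightface, and (L1) relativizes to any parameter.

**(L1)** (Louveau [Lo].) Let $Z$ be a recursively presented Polish space and $\xi\ge2$ a recursive ordinal. If $A\in\Sigma^1_1\cap\Pi^0_{<\xi}$ is disjoint from $A'\in\Sigma^1_1$, then some set in $\Delta^1_1\cap\Pi^0_{<\xi}$ contains $A$ and misses $A'$. In the usual coding of $\Delta^1_1$ sets by integers, the codes of $\Pi^0_{<\xi}$ sets form a $\Pi^1_1$ set.

**(L2)** (Louveau [Lo].) Let $X,Y$ be Polish, and let $B\subseteq X\times Y$ be Borel with $\Sigma^0_\alpha$ level sets. Then $B$ becomes $\Sigma^0_\alpha$ after adding countably many Borel sets to the topology of $Y$.

**(M)** (See [Mi, Theorem 3].) Call a nonempty tree $L\subseteq S$ *Laver* if every node has infinitely many immediate successors. For every Borel $A\subseteq\mathcal N$ there is a Laver tree $L$ with $[L]\subseteq A$ or $[L]\cap A=\emptyset$.

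### Forcing

A *system* over a complete separable metric space $Y$ is a countable poset with nonempty closed sets $W(p)\subseteq Y$ such that:

- $p'\le p$ implies $W(p')\subseteq W(p)$;
- for every $n$, the conditions $p$ with $\operatorname{diam}W(p)<2^{-n}$ are dense.

The sequences $p=p_0\ge p_1\ge\cdots$ form a Polish space, with the poset taken discrete. "Generic" refers to comeagre subsets of this space. A generic sequence meets any prescribed countable family of dense sets. So it has an *output*, the unique point of $\bigcap_nW(p_n)$, and the output depends continuously on the sequence.

Write $p\Vdash C$ if the output of a generic sequence starting at $p$ lies in $C$. The sequences beginning with $p_0,\dots,p_k$ form a copy of the space of sequences starting at $p_k$. With the Baire property, this gives the following facts.

- **(F1)** If $p\Vdash C$ and $p'\le p$, then $p'\Vdash C$.
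- **(F2)** If $C$ is closed, then $p\not\Vdash C$ iff $W(p')\cap C=\emptyset$ for some $p'\le p$.
- **(F3)** If $Y\setminus C=\bigcup_nD_n$ with each $D_n$ Borel, then $p\not\Vdash C$ iff some $p'\le p$ forces some $D_n$. In particular, if $p\Vdash\bigcup_nD_n$, then some $p'\le p$ forces some $D_n$.

Let $p,q$ belong to possibly different systems over $Y$. Write $p\preccurlyeq_0q$ if $W(q)\subseteq W(p)$. For $\xi\ge1$, write $p\preccurlyeq_\xi q$ if every $\Pi^0_\xi$ set forced by $p$ is forced by $q$.

**Lemma 2.1.** Let $\xi\ge1$. Suppose that for all $q'\le q$ and $\eta<\xi$ there is $p'\le p$ with $q'\preccurlyeq_\eta p'$. Then $p\preccurlyeq_\xi q$. If $\xi>1$, the case $\eta=0$ may be omitted.

*Proof.* Let $C\in\Pi^0_\xi$ and $q\not\Vdash C$. If $\xi=1$, some $q'\le q$ has $W(q')\cap C=\emptyset$, and hence so does some $p'\le p$. If $\xi>1$, some $q'\le q$ forces a $\Pi^0_\eta$ set disjoint from $C$, where $1\le\eta<\xi$, and hence so does some $p'\le p$. In both cases $p\not\Vdash C$. ∎

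### Passing to a compact base

Let $B,C_n\subseteq\mathcal C\times Y$. We use two notions, both of which require that the sets $(C_n)_x$ cover $B_x$.

- $(C_n)$ *separates $B$ at $x$* if, in addition, each $(C_n)_x$ contains at most one point of $B_x$.
- $(C_n)$ *divides $B$ at $x$* if, in addition, either $|B_x|\le1$ or no $(C_n)_x$ contains $B_x$.

**Lemma 2.2.** Let $X\subseteq\mathcal C$ be Borel, $Y$ Polish, and $B\subseteq X\times Y$ Borel with countable sections. Suppose that no sequence of $\Sigma^0_\alpha$ sets divides $B$ at every $x\in X$. Then there is a continuous $\rho:\mathcal C\to X$ such that no sequence of $\Sigma^0_\alpha$ sets divides
$$\{(x,y):(\rho(x),y)\in B\}$$
at every $x\in\mathcal C$. The same holds with "separates" in place of "divides".

*Proof.* Fix a $\Sigma^0_\alpha$ set $U\subseteq\mathcal C\times\omega\times\mathcal C\times Y$ such that every sequence of $\Sigma^0_\alpha$ subsets of $\mathcal C\times Y$ equals $(U_{c,n})_n$ for some $c$.

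Players I and II alternately play the bits of $c$ and $x$, respectively. Player II wins if $x\in X$ and $(U_{c,n})_n$ does not divide $B$ at $x$. By Luzin–Novikov, quantification over $B_x$ preserves Borelness. So the game is determined.

A winning strategy for I gives a continuous map $x\mapsto c(x)$. The $\Sigma^0_\alpha$ sets $\{(x,y):(c(x),n,x,y)\in U\}$ then divide $B$ at every $x\in X$, contrary to the hypothesis.

So II has a winning strategy. Its responses form a nonempty compact set $X_0\subseteq X$, and every sequence of $\Sigma^0_\alpha$ sets fails at some point of $X_0$. Let $\rho$ be a retraction of $\mathcal C$ onto $X_0$. The proof for "separates" is identical. ∎

## 3. A least relation

**Theorem 3.1.** There is a Borel relation $\mathbb H_\alpha\subseteq\mathcal N^2$ that is not $\alpha$-colourable and has a continuous homomorphism into every analytic relation on a Polish space that is not $\alpha$-colourable.

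### Construction

We generate a countable forest of *conditions*, writing $p'\le p$ if $p'$ equals $p$ or descends from $p$. A *point condition* has one side, $0$. An *edge condition* has two sides, $0$ and $1$. Children have the same kind as their parent.

A *view* is a pair $(p,i)$, where $i$ is a side of $p$. Put $(p',i)\le(p,i)$ when $p'\le p$.

We also arrange all views into a second structure, a rooted tree $(V,\sqsubset)$. To *attach* a new view to $w$ means to make it an immediate successor of $w$ in $V$. Finally, we generate *links* $(v,\xi,w)$, where $v,w$ are views and $1\le\xi<\alpha$.

Start with one point condition, whose view is the root of $V$. There are three rules.

1. Given a condition $p$ and $k\in\omega$, create a new child $p'$ of $p$. Attach $(p',i)$ to $(p,i)$ for each side $i$.
2. Given a point condition $p$ and $1\le\xi<\alpha$, create a new edge condition $e$ with no parent. For $i=0,1$, attach $(e,i)$ to $(p,0)$ and add the link $((p,0),\xi,(e,i))$.
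3. Given a link $(v,\xi,w)$ with $v=(p,i)$, a view $w'\le w$, and an ordinal $\eta<\xi$, create a new child $p'$ of $p$. Attach $v'=(p',i)$ to $w'$. If $p$ has another side $j$, attach $(p',j)$ to $(p,j)$. If $\eta\ge1$, add the link $(w',\eta,v')$.

By bookkeeping, execute one instance at a time, for $\omega$ steps, so that every instance that becomes available is executed once. By induction on the steps,
$$v'<v\ \Rightarrow\ v\sqsubset v',\qquad (v,\xi,w)\text{ is a link}\ \Rightarrow\ v\sqsubset w.$$
Indeed, in rule 3 we have $v\sqsubset w\sqsubseteq w'\sqsubset v'$.

By rule 1, every node of $V$ has infinitely many immediate successors. Identify the branch space $[V]$ with $\mathcal N$, and let $W(v)$ be the set of branches through $v$. The views, ordered by $\le$, form a system over $\mathcal N$.

An *edge chain* is a sequence $c=(e_n)_{n\in\omega}$ in which $e_0$ is a parentless edge condition and each $e_{n+1}$ is a child of $e_n$. Edge chains form a Polish space. Let $b_i(c)$ be the branch of $V$ through all the views $(e_n,i)$, and put
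$$\mathbb H_\alpha=\{(b_0(c),b_1(c)):c\text{ is an edge chain}\}.$$

### The relation is Borel

It suffices to show that the continuous map $(b_0,b_1)$ is injective. The pair of branches determines $e_0$, because they first differ at the views $(e_0,0)$ and $(e_0,1)$.

Suppose that two chains with the same pair of branches agree up to $p$ and continue with distinct children $p',p''$, where $p''$ was created later. For at least one side $j$, the view $(p'',j)$ is attached to $(p,j)$. Both $(p',j)$ and $(p'',j)$ lie on $b_j$ above $(p,j)$, so $(p'',j)\sqsubset(p',j)$. This is impossible, since views are always attached to older views.

### The relation is not $\alpha$-colourable

Every link $(v,\xi,w)$ satisfies $v\preccurlyeq_\xi w$, by induction on $\xi$. Indeed, given $w'\le w$ and $\eta<\xi$, rule 3 supplies $v'\le v$ with $w'\preccurlyeq_\eta v'$. For $\eta=0$ this holds because $v'$ is attached to $w'$. For $\eta\ge1$ it is the induction hypothesis. Now apply Lemma 2.1.

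Suppose that $\mathcal N$ is covered by countably many $\Pi^0_{<\alpha}$ sets. By (F3), the view of some point condition $p$ forces one of them, say $C\in\Pi^0_\xi$ with $\xi<\alpha$. Let $e$ be created by rule 2 from $p$ and $\xi$. Both views of $e$ force $C$. A generic sequence below $e$ therefore generates an edge chain $c$ with $b_0(c),b_1(c)\in C$. So $C$ is not independent.

### The relation is least

Let $G\subseteq Z^2$ be analytic and not $\alpha$-colourable. Relativizing, assume that $Z$ is recursively presented, $\alpha$ is recursive, and $G$ is the projection of an effectively closed set $R\subseteq Z^2\times\mathcal N$. All metrics below are complete.

Let $T_1$ be the topology of $Z$. For $2\le\xi\le\alpha$, let $T_\xi$ be the topology with base $\Sigma^1_1\cap\Pi^0_{<\xi}$; it refines $T_1$. Write $\operatorname{cl}_\xi$ for closure in $T_\xi$. Then
$$A\in\Sigma^1_1\quad\Rightarrow\quad\operatorname{cl}_\xi A\in\Sigma^1_1\cap\Pi^0_\xi.\tag{1}$$
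This is immediate for $\xi=1$. For $\xi\ge2$, (L1) shows that the complement of $\operatorname{cl}_\xi A$ is the union of the $\Delta^1_1\cap\Pi^0_{<\xi}$ sets missing $A$, and that this union is $\Pi^1_1$.

Let $M$ be the complement of the union of all independent sets in $\Sigma^1_1\cap\Pi^0_{<\alpha}$. There are only countably many such sets, so $M\ne\emptyset$. By definition,
$$\text{no }T_\alpha\text{-open set that meets }M\text{ is independent.}\tag{2}$$

The set $M$ is $\Sigma^1_1$. To see this, let $A\in\Sigma^1_1\cap\Pi^0_{<\alpha}$ be independent. Write $N(A)$ for the set of points related, in either direction, to a point of $A$. By (L1), choose $D_1\supseteq A$ in $\Delta^1_1\cap\Pi^0_{<\alpha}$ missing $N(A)$. Then $A$ misses $N(D_1)$, so choose $D_2\supseteq A$ in the same class missing $N(D_1)$. The set $D_1\cap D_2$ is independent. Hence $Z\setminus M$ is the union of the independent $\Delta^1_1\cap\Pi^0_{<\alpha}$ sets, which is $\Pi^1_1$ by (L1).

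Following the order of creation, we assign to each condition $p$ a nonempty $\Sigma^1_1$ set $Q_p$. For a point condition, $Q_p\subseteq M$ and we put $A_{(p,0)}=Q_p$. For an edge condition, $Q_p\subseteq R$ and $A_{(p,i)}$ is its projection to the $i$-th copy of $Z$. We also assign a basic open set $O_v\subseteq Z$ to each view. The requirements are:

- (i) $Q_{p'}\subseteq Q_p$ if $p'$ is a child of $p$.
- (ii) $A_w\subseteq\operatorname{cl}_\xi A_v$ for each link $(v,\xi,w)$.
- (iii) $A_v\subseteq O_v$, and $\overline{O_v}\subseteq O_w$ if $v$ is attached to $w$.
- (iv) If $p$ is the $n$-th condition created, then $Q_p$ and each $O_{(p,i)}$ have diameter at most $2^{-n}$.

At each step it suffices to find a nonempty $\Sigma^1_1$ set $Q$ that satisfies (i) and (ii), and whose projection for each new view lies in $O_w$, where $w$ is the view to which it is attached. We then shrink $Q$ around one of its points, using small basic open sets, to obtain (iii) and (iv). Shrinking preserves (ii), because at this step a new view occurs only as the last entry of a link.

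For the initial condition take $Q=M$. For rule 1 take $Q=Q_p$.

For rule 2, let $v=(p,0)$ and $U=O_v\cap\operatorname{cl}_\xi A_v$. By (1), $U$ is $\Sigma^1_1$ and $T_\alpha$-open. It contains $A_v\subseteq M$. By (2), the set $Q=R\cap(U^2\times\mathcal N)$ is nonempty, as required.

For rule 3, put $U=O_{w'}$ if $\eta=0$, and $U=O_{w'}\cap\operatorname{cl}_\eta A_{w'}$ otherwise. By (1), $U$ is $\Sigma^1_1$ and $T_\xi$-open. It contains the nonempty set
$$A_{w'}\subseteq A_w\subseteq\operatorname{cl}_\xi A_v,$$
so it meets $A_v$. Let $Q$ consist of the points of $Q_p$ whose side-$i$ coordinate lies in $U$. If there is another side $j$, the corresponding projection of $Q$ lies in $A_{(p,j)}\subseteq O_{(p,j)}$. This completes the assignment.

For a branch $b$ of $V$, let $g(b)$ be the unique point of $\bigcap_{v\in b}O_v$. By (iii) and (iv), $g:\mathcal N\to Z$ is well defined and continuous.

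Let $c=(e_n)$ be an edge chain. The sets $\overline{Q_{e_n}}$ decrease to a single point $(z_0,z_1,u)$, which lies in $R$ because $R$ is closed. Since $z_i\in\overline{O_{(e_n,i)}}$ for all $n$, we have $z_i=g(b_i(c))$. Thus $(g(b_0(c)),g(b_1(c)))\in G$. This proves Theorem 3.1. ∎

## 4. From relations to closed sets

Fix a map $\pi:\omega\to\omega$ taking every value infinitely often. For a finite or infinite sequence $s$, put $\bar s=\pi\circ s$. A family $(s_i)_{i<k}$ of sequences, with $2\le k\le\omega$, is a *fan with root $r$* if there are $n_0<n_1<\cdots$ with $r^\frown n_i\subseteq s_i$. A fan in $\mathcal N$ is closed, discrete and lexicographically increasing.

**Proposition 4.1.** Let $2\le d\le\omega$, and let $H\subseteq\mathcal N^d$ be Borel and not $\alpha$-colourable. There is a closed $F\subseteq\mathcal C\times\mathcal N$ such that:

- each section is a singleton or a fan $(y_i)_{i<d}$ with $(\bar y_i)_{i<d}\in H$;
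- no sequence of $\Sigma^0_\alpha$ sets divides $F$ at every $x$.

*Proof.* Put $\theta=\omega\cdot\alpha$ and identify $2^S$ with $\mathcal C$. Let $X$ be the set of trees $T\subseteq S$ that have a family of branches such that:

- the family is a singleton or a fan as in the statement;
- above each node lying on none of these branches, $T$ is well-founded of rank less than $\theta$.

Such a family is closed, so it is the increasing enumeration of $[T]$. It is therefore unique, and $X$ is Borel by Luzin–Souslin.

The set $B=\{(T,y):T\in X,\ y\in[T]\}$ is closed in $X\times\mathcal N$. By Lemma 2.2, it suffices to show that no sequence of $\Sigma^0_\alpha$ sets divides $B$ at every $T\in X$.

**The forcing.** A *tagged tree* is a finite nonempty tree $t\subseteq S$ with a map $h:t\to\theta\cup\{\infty\}$ such that, whenever $s\in t$ is a child of $u$,
$$h(s)<h(u)\quad\text{or}\quad h(s)=h(u)\in\{0,\infty\}.$$
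Here $\infty$ exceeds every ordinal.

A *label* is a tuple $\mathbf z=(z_i)_{i<d'}$, where either $d'=1$ and $z_0\in\mathcal N$, or $d'=d$ and $\mathbf z\in H$. A *$\mathbf z$-condition* is a tagged tree with finitely many *stems* $(s_i)_{i<k}$ in $t$, where $\min(2,d')\le k\le d'$, such that:

- the nodes tagged $\infty$ are exactly the initial segments of stems;
- $\bar s_i\subseteq z_i$ for $i<k$;
- if $k\ge2$, the stems form a fan whose root $r$ satisfies $\bar r\subseteq z_i$ for all $i<d'$.

An extension enlarges $t$ and $h$, and may lengthen stems and append new ones. For $j<d'$, these conditions form a system $P(\mathbf z,j)$ over $2^S\times\mathcal N$, with
$$W(p)=\{(x,y):x\cap t=\{s\in t:h(s)\ne0\},\ s_j\subseteq y\}.$$
If $j\ge k$, read $r$ for $s_j$. If $j<k$, call $s_j$ the *distinguished stem*.

We can always add nodes with tag $0$. By the choice of $\pi$, we can always lengthen a stem, or append one if $k<d'$, using a node outside $t$. A generic sequence therefore produces a tree $T=\{s:h(s)\neq0\}\in X$ whose branches $y_i$ $(i<d')$ satisfy $\bar y_i=z_i$. Its output in $P(\mathbf z,j)$ is $(T,y_j)$.

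**Retagging.** Let $p\in P(\mathbf z,j)$ and $q\in P(\mathbf z',j')$, where $z_j=z'_{j'}$. Write $p\sim_\lambda q$ if they have the same tree, both have distinguished stems and these are equal, and $\min(h_p,\lambda)=\min(h_q,\lambda)$. We claim that
$$p\sim_{\omega\xi}q\quad\Rightarrow\quad p\preccurlyeq_\xi q\qquad(1\le\xi\le\alpha).\tag{3}$$

Argue by induction on $\xi$. Let $t$ be the common tree, let $q'\le q$ have tagged tree $(t',h')$, and let $\eta<\xi$. Choose $\delta$ with $\omega\eta<\delta<\omega\xi$ that exceeds every value of $h'$ below $\omega\xi$. Choose $m$ exceeding the lengths of all nodes of $t'$. Extend $h_p$ to a map $h''$ on $t'$ by setting, for $s\in t'\setminus t$,
$$h''(s)=\begin{cases}\infty&\text{if }s\text{ lies on the distinguished stem of }q',\\ h'(s)&\text{if }h'(s)<\omega\xi,\\ \delta+(m-|s|)&\text{otherwise.}\end{cases}$$

We check the tagging rule for a new node $s$ with parent $u$.

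- In the first case $h''(u)=\infty$. Indeed, the stems of $q$ are pairwise incomparable, so a node of $t$ on the distinguished stem of $q'$ already lies on the distinguished stem of $q$.
- In the second case, either $h''(u)=h'(u)$ or $h''(u)\ge\delta>h''(s)$.
- In the third case $h'(u)\ge\omega\xi$. So either $h''(u)\ge\omega\xi$ or $h''(u)=h''(s)+1$.

Take the distinguished stem from $q'$ and the other stems from $p$. This gives $p'\le p$ with $q'\sim_\delta p'$. Hence $W(q')=W(p')$, and if $\eta\ge1$ then $q'\preccurlyeq_\eta p'$ by induction. Lemma 2.1 gives (3).

**Definability.** There are countably many one-stem conditions $p=(t,h,s)$. Such a $p$ is a $z$-condition exactly when $z$ lies in the clopen set $V_p=\{z:\bar s\subseteq z\}$. Put
$$D(p,C)=\{z\in V_p:p\Vdash C\text{ in }P(z,0)\}.$$
If $C\in\Pi^0_\xi$, then $D(p,C)\in\Pi^0_\xi$, by induction on $\xi$. For closed $C$, (F2) shows that $V_p\setminus D(p,C)$ is a union of sets $V_{p'}$. If the complement of $C$ is $\bigcup_nD_n$ with $D_n\in\Pi^0_{<\xi}$, then (F3) gives
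$$V_p\setminus D(p,C)=\bigcup_{n}\bigcup_{p'\le p}D(p',D_n).$$

**Conclusion.** Suppose that $\Sigma^0_\alpha$ sets $C_n$ divide $B$ at every $T\in X$. After splitting them, we may assume that $C_n\in\Pi^0_{<\alpha}$. Every condition of every $P(z,0)$ forces $\bigcup_nC_n$. So the sets $D(p,C_n)$ cover $\mathcal N$.

Since $H$ is not $\alpha$-colourable, there are $p=(t,h,s)$, a set $C=C_n\in\Pi^0_\xi$ with $\xi<\alpha$, and $\mathbf z\in H$ such that $z_i\in D(p,C)$ for all $i<d$. Form a $\mathbf z$-condition $p^*$ from $(t,h)$ by adding two suitable children of $s$, outside $t$, as its stems.

We claim that $p^*\Vdash C$ in $P(\mathbf z,j)$ for each $j<d$. Otherwise some $q\le p^*$ with more than $j$ stems forces the complement of $C$. Choose $\delta<\theta$ above $\omega\xi$ and above all ordinal tags of $q$. Choose $m$ exceeding the lengths of its nodes. Retag each $\infty$-node $u$ off the $j$-th stem by $\delta+(m-|u|)$, and keep only the $j$-th stem.

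The result is a $z_j$-condition $q^\circ\le p$ with $q^\circ\sim_{\omega\xi}q$. Since $q^\circ\Vdash C$, (3) gives $q\Vdash C$, a contradiction. This proves the claim.

A generic sequence below $p^*$ now produces $T\in X$ with $d$ branches, all lying in $C_T$. So $(C_n)$ does not divide $B$ at $T$. ∎

**Proof of Theorem A.** Let $F_\alpha$ be given by Proposition 4.1 for $H=\mathbb H_\alpha$. A decomposition into $\Sigma^0_\alpha$ graphs would divide $F_\alpha$ at every $x$, so none exists.

If $G$ is not $\alpha$-colourable, take the homomorphism $g$ from Theorem 3.1 and put $f(y)=g(\bar y)$. This gives alternative 2. If both alternatives held, the preimages of the colour classes under $(x,y)\mapsto f(y)$ would divide $F_\alpha$ at every $x$. ∎

## 5. Proof of Theorem B

**Step 1: the exact class.** Let $U\subseteq\mathcal N\times\omega\times\mathcal N$ be a $\Sigma^0_\alpha$ set universal for sequences of $\Sigma^0_\alpha$ subsets of $\mathcal N$. For $1\le i<d$ put $D_i=\{z:(z,i,z)\in U\}$. By reduction, choose disjoint $\Sigma^0_\alpha$ sets $A_i\subseteq D_i$ with the same union. Let $A_0\in\Pi^0_\alpha$ be the complement of that union.

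The set $H=\prod_{i<d}A_i$ is not $\alpha$-colourable. Suppose it were. Every independent set misses some $A_i$. Grouping the colour classes, we obtain $\Sigma^0_\alpha$ sets $C_i$ $(1\le i<d)$ that cover $A_0$ and satisfy $C_i\cap A_i=\emptyset$.

Choose $z$ with $U_{z,i}=C_i$ for all these $i$, so that $z\in C_i$ iff $z\in D_i$. If $z\in A_0$, then $z$ lies in some $C_i$, hence in $D_i$, which is impossible. If $z\in A_i$ with $i\ge1$, then $z\in C_i$, which is also impossible.

Let $F^0$ be given by Proposition 4.1 for $H$. It is partitioned into the graphs $\{(x,y)\in F^0:\bar y\in A_i\}$. The one with $i=0$ is $\Pi^0_\alpha$ and the others are $\Sigma^0_\alpha$. Every countable $\Sigma^0_\alpha$ cover of $F^0$ has a member containing a $d$-point section.

**Step 2: the set $F$.** For $L\subseteq S$ let $[L]=\{v:\forall n\ v|n\in L\}$, and define
$$\psi_L(v)(n)=|\{k<v(n):(v|n)^\frown k\in L\}|.$$
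This is continuous in $(L,v)$ and injective on $[L]$. If $L$ is a Laver tree, then $\psi_L:[L]\to\mathcal N$ is a homeomorphism. Over the base $\mathcal C\times2^S\cong\mathcal C$, put
$$F^1=\{((x,L),v):v\in[L],\ (x,\psi_L(v))\in F^0\}.$$
This set is closed and has discrete sections. It inherits a partition into graphs $E_i$ $(i<d)$ of the same classes as before.

The domain of $E_i$ is Borel. Every Borel set is a continuous injective image of a closed subset of $\mathcal N$. So there is a closed graph $E_i'$ whose domain is the complement of the domain of $E_i$. Put
$$F=\bigcup_{i<d}\Big(\{(a,0^\frown v):(a,v)\in E_i\}\cup\{(a,(i+1)^\frown v):(a,v)\in E'_i\}\Big).$$
Then $F$ is closed, has discrete $d$-point sections, and satisfies (a).

**Step 3: level sets.** Let $(B_n)$ be as in (b), and put $B_n'=\{(a,v):(a,0^\frown v)\in B_n\}$. By (L2), there are Borel sets $Y_k\subseteq\mathcal N$ whose addition to the topology makes every $B'_n$ a $\Sigma^0_\alpha$ set.

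The usual fusion gives a Laver tree $L$ such that each $Y_k\cap[L]$ is clopen in $[L]$. Start with $S$. At step $k$, use (M) to thin the current tree above each node of length $k$, so that membership in $Y_k$ is constant on the branches through that node. This step preserves all nodes of length at most $k$. Hence the intersection $L$ of these trees is Laver.

The sets
$$C_n=\{(x,y):((x,L),\psi_L^{-1}(y))\in B'_n\}$$
are therefore $\Sigma^0_\alpha$, and they cover $F^0$. Some $C_n$ contains a $d$-point section $F^0_x$. The point $a=(x,L)$ lies in the domain of every $E_i$, so $F_a\subseteq(B_n)_a$. ∎

## 6. Proof of Theorem C

### The upper bound

Derivatives are monotone under inclusion. So we may assume that $Y$ is compact and $B$ is closed. Let $\mathcal L$ be the family of closed balls with rational radii and centres in a countable dense subset of $Y$. For closed $L\subseteq Y$ put
$$M_\delta(L)=\{x:(B_x)^{(\delta)}\cap L\ne\emptyset\}.$$

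We show by induction that $M_\delta(L)\in\Pi^0_{1+2\delta}$. By compactness, $M_0(L)$ is closed, and $M_\lambda(L)=\bigcap_{\delta<\lambda}M_\delta(L)$ for limit $\lambda$. Again by compactness, $x\in M_{\delta+1}(L)$ iff for every $n$ there are disjoint $L_1,L_2\in\mathcal L$ that lie in one ball of radius $2^{-n}$ centred in $L$ and satisfy $x\in M_\delta(L_1)\cap M_\delta(L_2)$. This raises the class by two.

Choose finite covers $\mathcal L_n\subseteq\mathcal L$ of $Y$ with mesh tending to $0$. Then
$$B^{[\delta]}:=\{(x,y):y\in(B_x)^{(\delta)}\}=\bigcap_n\bigcup_{L\in\mathcal L_n}M_\delta(L)\times L$$
is $\Pi^0_{1+2\delta}$.

For open $O\subseteq Y$, let $J_\delta(O)=\{x:|(B_x)^{(\delta)}\cap O|\le1\}$. Its complement is the union of the sets $M_\delta(L_1)\cap M_\delta(L_2)$ over disjoint $L_1,L_2\in\mathcal L$ contained in $O$. So $J_\delta(O)$ is $\Pi^0_{1+2\delta+1}$.

As $O$ ranges over a countable base, the $\Pi^0_{1+2\delta+1}$ graphs $B^{[\delta]}\cap(J_\delta(O)\times O)$ cover $B^{[\delta]}\setminus B^{[\delta+1]}$. If $\varepsilon=1$, use these graphs for $\delta\le\beta$. If $\varepsilon=0$, use them for $\delta<\beta$, together with the graph $B^{[\beta]}$. This proves (a).

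### The lower bound

Let $X$ be the set of binary trees $T$ with $|[T]^{(\beta)}|\le1+\varepsilon$. It is Borel by the calculation above. Put $B=\{(T,y):T\in X,\ y\in[T]\}$. We first show that no sequence of $\Sigma^0_\alpha$ sets separates $B$ at every $T\in X$.

**The forcing.** A condition is a triple $p=(m,a,h)$. Here $a\subseteq2^{\le m}$ is a tree, and $h$ assigns a tag in $\{-1\}\cup[0,\beta]$ to each *top node*, meaning each node of $a\cap2^m$. Put $(m',a',h')\le(m,a,h)$ if:

- $m'\ge m$ and $a'\cap2^{\le m}=a$;
- $h'(s)\le h(s|m)$ for each top node $s$ of $a'$;
- each top node of $a$ with tag $\ge0$ has exactly one extension among the top nodes of $a'$ with the same tag, called its *heir*.

Conditions of large depth with no tag $-1$ are dense. So a generic sequence produces a tree $T$ in which the tags along each branch $y$ stabilize at an ordinal $\tau(y)$. By uniqueness of heirs, all other branches sufficiently near $y$ have smaller $\tau$. By induction, $\tau\ge\delta$ on $[T]^{(\delta)}$. Hence $T\in X$ whenever the initial condition has at most $1+\varepsilon$ top nodes tagged $\beta$.

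A *pointed condition* has in addition a distinguished top node $u$ with tag $\ge0$. Its extensions distinguish the heir of $u$. Pointed conditions form a system, with
$$W(p,u)=\{(x,y):x\cap2^{\le m}=a,\ u\subseteq y\}.$$

**Truncation.** Let $p$ be a pointed condition of depth $m$ with distinguished node $u$. Let $\gamma\ge-1$, and let $E$ be a set of top nodes of $p$ with tags greater than $\gamma$. Suppose that $q'$ is a pointed condition of depth at least $m$ such that:

- its tree agrees with that of $p$ up to level $m$, and its distinguished node extends $u$;
- the requirements for $q'\le p$ hold above each top node of $p$ outside $E$.

Suppose also that for each $s\in E$ a top node $s^*\supseteq s$ of $q'$ is chosen, where $u^*$ is the distinguished node of $q'$ if $u\in E$.

The *$\gamma$-truncation* $p'$ of $q'$ gives each $s^*$ the tag $h_p(s)$, and replaces every other tag $c$ above $E$ by $\min(c,\gamma)$. Then $p'\le p$ and $W(p')=W(q')$.

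**Lemma 6.1.** Let $p,q$ be pointed conditions that differ only in their tags, and let $\delta\ge0$.

(i) If $h_p,h_q\ge\delta$ wherever they differ, then $p\preccurlyeq_{1+2\delta}q$.

(ii) If $h_p>\delta$ and $h_q\ge\delta$ wherever they differ, then $p\preccurlyeq_{1+2\delta+1}q$.

*Proof.* We start with an observation about a $\gamma$-truncation $p'$ of $q'$, where $\gamma\ge0$. If every $s^*$ has tag $\ge\gamma$ in $q'$, then the pair $(q',p')$ satisfies the hypothesis of (i) for $\gamma$. If all these tags are $>\gamma$, it satisfies the hypothesis of (ii) for $\gamma$.

Now use induction on $\delta$ and Lemma 2.1. Let $E$ be the set where the tags of $p$ and $q$ differ. Given $q'\le q$, let $s^*$ be the heir of $s$ in $q'$.

For (i) with $\delta=0$, the $(-1)$-truncation gives $q'\preccurlyeq_0p'$.

For (i) with $\delta>0$, let $1\le\eta<1+2\delta$, and choose $0\le\gamma<\delta$ with $\eta\le1+2\gamma+1$. The $\gamma$-truncation satisfies $q'\preccurlyeq_\eta p'$ by (ii) for $\gamma$.

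For (ii), the $\delta$-truncation satisfies $q'\preccurlyeq_{1+2\delta}p'$ by (i) for $\delta$. ∎

Suppose that a sequence of $\Sigma^0_\alpha$ sets separates $B$ at every $T\in X$. After splitting, we may assume that its members are $\Pi^0_{<\alpha}$. The pointed condition of depth $0$ with tag $\beta$ forces their union. So some extension $(p,u)$ forces one of them, say $C\in\Pi^0_\eta$ with $\eta<\alpha$. The node $u$ is the only top node of $p$ tagged $\beta$.

If $\varepsilon=1$, put $\kappa=\beta$. If $\varepsilon=0$, choose $0\le\kappa<\beta$ with $\eta\le1+2\kappa+1$. Define $q$ by adding one level to $p$. Give $u$ two children, $u^\frown0$ with tag $\beta$ and $u^\frown1$ with tag $\kappa$. Give every other top node one child with the same tag.

Both $(q,u^\frown0)$ and $(q,u^\frown1)$ force $C$. To see this, truncate their extensions with respect to $(p,u)$ and $E=\{u\}$.

- If $\varepsilon=1$, then $u^*$ always has tag $\beta$. The proof of Lemma 6.1(i) gives $(p,u)\preccurlyeq_{1+2\beta}(q,u^\frown i)$ for $i=0,1$, and $\eta\le1+2\beta$.
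- If $\varepsilon=0$, then $(q,u^\frown0)\le(p,u)$. In extensions of $(q,u^\frown1)$ the node $u^*$ has tag $\kappa<\beta$. The proof of Lemma 6.1(ii) gives $(p,u)\preccurlyeq_{1+2\kappa+1}(q,u^\frown1)$.

A generic sequence below $q$ therefore produces $T\in X$ with two distinct branches in $C_T$. This is a contradiction.

By Lemma 2.2, there is now a compact $K^0\subseteq\mathcal C\times\mathcal C$, with $|(K^0_x)^{(\beta)}|\le1+\varepsilon$ for all $x$, that cannot be covered by countably many $\Sigma^0_\alpha$ graphs.

**Level sets.** Let $\mathcal P$ be the compact space of nonempty pruned binary trees. For $L\in\mathcal P$, define $\varphi_L(y)\in[L]$ by walking up $L$ and using the next unused bit of $y$ at each splitting node. This is continuous in $(L,y)$, and $\varphi_L$ is injective when $L$ is perfect. Over the base $\mathcal C\times\mathcal P\cong\mathcal C$, define the compact set
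$$K=\{((x,L),\varphi_L(y)):(x,y)\in K^0,\ L\in\mathcal P\}.$$

For a continuous map $\varphi$ on a compact metric space $A$, we have $\varphi[A]^{(\delta)}\subseteq\varphi[A^{(\delta)}]$. This follows by induction, using convergent subsequences at successors and compactness at limits. So the sections of $K$ satisfy the required bound.

Suppose that $K$ were a countable union of Borel graphs with $\Sigma^0_\alpha$ level sets. Apply (L2) to these graphs. The countably many Borel sets it provides are all relatively clopen on some dense $G_\delta$ subset of $\mathcal C$, and hence on $[L]$ for some perfect tree $L$. Pulling the graphs back by $(x,y)\mapsto((x,L),\varphi_L(y))$ then covers $K^0$ by countably many $\Sigma^0_\alpha$ graphs. This contradiction proves (b). ∎
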